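# Sharp interface limit of a tumor growth model with fractional operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Cahn–Hilliard system with three fractional operators proposed by Colli, Gilardi and Sprekels as a model for tumor growth, and we let the interface thickness tend to zero together with the two relaxation parameters. The free energy contains a power $s\in(0,1/2)$ of the Neumann Laplacian. We prove that solutions with bounded initial energies converge along a subsequence, globally in time and in every dimension, to a distributional solution of a Mullins–Sekerka problem with a nonlocal Gibbs–Thomson law. Convergence of the energies, which is a hypothesis in the corresponding results for the classical equation, is here a conclusion. We also show that the limiting tumor boundary is rectifiable at almost every time. Regular, logarithmic and double obstacle potentials are admitted, and the proliferation function may vanish. The main tool is a compactness theorem for the fractional Allen–Cahn equation with supercritical forcing.

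**Key words:** Fractional operators, Cahn–Hilliard systems, tumor growth, sharp interface limit, nonlocal mean curvature, rectifiability.

**AMS (MOS) Subject Classification:** 35B25, 35R11, 35R35, 35Q92, 49Q20.

## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain with outer normal $\mathbf n$, and put $Q:=\Omega\times(0,T)$ for some $T>0$. Our subject is the limit $\varepsilon\searrow0$ in the system

$$\alpha\,\partial_t\mu+\partial_t\varphi+A^{2\rho}\mu=P(\varphi)(S-\mu)\quad\text{in }Q,\tag{1.1}$$

$$\mu=\beta\,\partial_t\varphi+B^s\varphi+\varepsilon^{-2s}F'(\varphi)\quad\text{in }Q,\tag{1.2}$$

$$\partial_tS+C^{2\tau}S=-P(\varphi)(S-\mu)\quad\text{in }Q.\tag{1.3}$$

The variable $\varphi$ is close to $1$ in the tumor and to $-1$ in healthy tissue, $\mu$ is the chemical potential, and $S$ is a nutrient concentration. The operators $A$ and $C$ are selfadjoint and monotone, $B$ is $-\Delta$ with Neumann conditions, and $P\ge0$. The double-well potential $F$ vanishes at $\pm1$. Standard choices are the quartic potential, the logarithmic potential (normalized to have these wells), and the double obstacle potential, which equals $1-u^2$ on $[-1,1]$ and $+\infty$ elsewhere.

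For $\varepsilon=1$, this is the fractional version of the model of [15] studied by Colli, Gilardi and Sprekels in [9, 10], where $s$ is written as $2\sigma$. In [10], the parameters $\alpha$ and $\beta$ are sent to zero while the interface keeps its thickness. That leaves open which law of motion the model prescribes for the boundary of the tumor.

We answer this question for $s<1/2$. If $A^{2\rho}=-\Delta$ and the tumor $E(t)$ is smooth, the limit problem consists of (1.3) and

$$-\Delta\mu=P(\pm1)(S-\mu)\ \text{ in the two phases},\qquad 2V=[\partial_\nu\mu]\ \text{ on }\partial E(t)\cap\Omega,\tag{1.4}$$

$$\mu(x)=\mathrm{p.v.}\!\int_\Omega\big(\chi_{\Omega\setminus E(t)}-\chi_{E(t)}\big)(x')\,k(x,x')\,dx'\quad\text{on }\partial E(t)\cap\Omega.\tag{1.5}$$

Here $V$ is the velocity along the outer normal $\nu$, the bracket is the outer minus the inner trace, and $k\simeq|x-x'|^{-d-2s}$ is the kernel of $B^s$. Thus (1.5) equates $\mu$ with a nonlocal mean curvature in the sense of [6].

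For the classical Cahn–Hilliard equation, convergence to the Mullins–Sekerka flow was proved in [3] for specially prepared data, as long as the flow is smooth. Past singularities one obtains varifold solutions [8]; see [17, 21] for tumor models. The obstruction to a distributional Gibbs–Thomson law is that transition layers can collapse onto each other and carry energy that the limit set does not see [16]. Results of the latter kind therefore assume convergence of the energies or a related multiplicity one condition [18, 20, 25].

Fractional Cahn–Hilliard equations have been studied at fixed $\varepsilon$, for instance in [1, 2], and the $\Gamma$-limit of the energy was found in [26]. We know of no earlier sharp interface limit for the evolution, even when $P\equiv0$.

The closest work is that of Millot, Sire and Wang [23] on the stationary equation with $s<1/2$. They prove interior energy convergence for smooth potentials, provided that the forcing is $O(\varepsilon^{-2s})$ in $L^\infty$ and bounded in $W^{1,q}$ for some $q>d/(1+2s)$. The dissipation of (1.1)–(1.3) gives no $L^\infty$ bound. For $A^{2\rho}=-\Delta$ it gives $q=2$, which is insufficient if $d=3$ and $s\le1/4$. For lower powers of the Laplacian it gives no gradient bound at all.

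Our compactness result, Theorem 2.4, only needs a bound in $H^{1-s}(\Omega)$. This is supercritical for all $d\ge3$, in the sense that the seminorm grows under blow-up. The result holds up to the boundary and for singular potentials. Its proof has two parts:

- The stress carried by the lost energy is positive definite, with ellipticity constant $1-2s$. By a theorem of De Philippis and Rindler [13], the lost energy is then absolutely continuous.
- A covering argument shows that the lost energy is concentrated on a Lebesgue null set.

Section 2 contains the assumptions and the statements, and Section 3 collects the tools. Sections 4 and 5 treat compactness and rectifiability at a fixed time. The limit in the evolution problem is taken in Section 6.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H:=L^2(\Omega)$. The letter $c$ stands for positive constants that may change from line to line and never depend on $\varepsilon,\alpha,\beta$.

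## 2 General assumptions and main results

We make the following assumptions.

**(A1)** $A$ and $C$ are selfadjoint monotone operators in $H$ with compact resolvents, and $\rho,\tau>0$. The kernel of $A$ is either trivial or the space of constants. We set $V_A:=D(A^\rho)$ and $V_C:=D(C^\tau)$.

**(A2)** $0<s<1/2$, and $V_A\subset H^{1-s}(\Omega)$ with continuous embedding.

**(A3)** $F:\mathbb R\to[0,+\infty]$ is lower semicontinuous and vanishes exactly at $\pm1$, and $\liminf_{|u|\to\infty}F(u)/u^2>0$. For some $L>0$, the function $F_1(u):=F(u)+Lu^2/2$ is convex. With $f(u):=\partial F_1(u)-Lu$, there are $\delta\in(0,1)$ and $c_0>0$ such that

$$c_0F(u)\le(u-\operatorname{sign}u)\,\xi\quad\text{whenever }|u|\ge1-\delta\text{ and }\xi\in f(u).\tag{2.1}$$

**(A4)** $P:\mathbb R\to[0,\infty)$ is bounded and Lipschitz continuous.

Condition (2.1) holds if $F$ is convex on each component of $\{|u|\ge1-\delta\}$, and it is checked directly for the double obstacle. All three standard potentials therefore satisfy (A3). If $A$ is the Dirichlet or Neumann Laplacian, the embedding in (A2) means $2\rho+s\ge1$. In particular, $A^{2\rho}=-\Delta$ is allowed for every $s\in(0,1/2)$.

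Recall that $D(B^{\theta/2})=H^\theta(\Omega)$ for $0\le\theta\le1$. For $\varphi\in H^s(\Omega)$ we set

$$\operatorname{Per}(\varphi):=\tfrac12\|B^{s/2}\varphi\|^2,\qquad E_\varepsilon(\varphi):=\operatorname{Per}(\varphi)+\varepsilon^{-2s}\int_\Omega F(\varphi).$$

If $\varphi=2\chi_E-1$, then $\operatorname{Per}(\varphi)=2\int_E\int_{\Omega\setminus E}k$ is a fractional perimeter of $E$.

Let $\varepsilon\in(0,1]$ and $\alpha,\beta\in[0,1]$. A *solution* with data $(\mu_0,\varphi_0,S_0)$ is a triple such that

$$\mu\in L^2(0,T;V_A),\qquad \varphi\in L^\infty(0,T;H^s(\Omega))\cap L^2(0,T;D(B^s)),\qquad \beta\,\partial_t\varphi\in L^2(Q),$$

$$\alpha\mu+\varphi\in H^1(0,T;V_A^*),\qquad S\in H^1(0,T;V_C^*)\cap L^2(0,T;V_C),$$

and the following conditions hold:

- Equations (1.1) and (1.3) hold in $V_A^*$ and $V_C^*$.
- Equation (1.2) holds with $F'(\varphi)$ replaced by some $\xi\in L^2(Q)$ with $\xi\in f(\varphi)$ a.e.
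- The functions $\alpha\mu+\varphi$, $\beta\varphi$ and $S$ take the initial values given by the data.
- The energy $\mathcal E:=\frac\alpha2\|\mu\|^2+E_\varepsilon(\varphi)+\frac12\|S\|^2$ satisfies, for $t_1=0$ and a.e. $t_1>0$, and for a.e. $t_2>t_1$,

$$\mathcal E(t_2)+\int_{t_1}^{t_2}\Big(\|A^\rho\mu\|^2+\beta\|\partial_t\varphi\|^2+\|C^\tau S\|^2+\|P(\varphi)^{1/2}(S-\mu)\|^2\Big)\,dt\le\mathcal E(t_1).\tag{2.2}$$

**Remark 2.1.** For $d=3$ and $\alpha,\beta>0$, a triple with this regularity exists for all data of finite energy by [9, Thms. 2.3 and 2.6]. The sign condition on $B^s$ required there follows from the argument for (3.11) below. Testing the equations by $\mu$, $\partial_t\varphi$ and $S$ gives (2.2) with equality.

We next formulate (1.5) weakly. Let $X\in C^\infty(\overline\Omega;\mathbb R^d)$ be *tangential*, that is, $X\cdot\mathbf n=0$ on $\partial\Omega$, and let $\Phi_t$ be its flow. We put

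$$\delta\!\operatorname{Per}(\varphi)[X]:=\frac d{dt}\Big|_{t=0}\operatorname{Per}(\varphi\circ\Phi_t^{-1}),\qquad \mathcal B(\mu,\varphi;X):=\int_\Omega\varphi\,\operatorname{div}(\mu X).$$

We show in Section 3 that the derivative exists for all $\varphi\in H^s(\Omega)$, and that $\mathcal B$ extends continuously to $H^{1-s}(\Omega)\times H^s(\Omega)$. In analogy with [20], the Gibbs–Thomson law reads

$$\delta\!\operatorname{Per}(\varphi)[X]=\mathcal B(\mu,\varphi;X)\quad\text{for all tangential }X.\tag{2.3}$$

**Theorem 2.2.** *Assume (A1)–(A4), and let*

$$\varepsilon_n\to0,\qquad\alpha_n\to0,\qquad\beta_n\,\varepsilon_n^{2s-2}\to0,$$

*where $\alpha_n=0$ and $\beta_n=0$ are allowed. Let $(\mu_n,\varphi_n,S_n)$ be corresponding solutions with $\sup_n\mathcal E_n(0)<\infty$, whose data $\varphi_{0,n},S_{0,n}$ converge weakly in $H$ to $\varphi_0,S_0$. Then there are a subsequence and a triple $(\mu,\varphi,S)$ with the following properties.*

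*(i) We have $\varphi_n\to\varphi$ in $L^\infty(0,T;H)$, $S_n\to S$ in $L^2(Q)$, and $A^\rho\mu_n\rightharpoonup A^\rho\mu$ in $L^2(Q)$. Moreover,*

$$\varphi\in C^0([0,T];H)\cap L^\infty(0,T;H^s(\Omega))\cap H^1(0,T;V_A^*),\qquad\varphi(t)=2\chi_{E(t)}-1$$

*for certain sets $E(t)\subset\Omega$.*

*(ii) The triple solves (1.1) with $\alpha=0$ and (1.3), with $\varphi(0)=\varphi_0$ and $S(0)=S_0$. For a.e. $t\in(0,T)$, we have $\mu(t)\in V_A$, and $(\mu(t),\varphi(t))$ satisfies (2.3).*

*(iii) Let $\mathcal O:=(0,T)$ if $\ker A=\{0\}$. Otherwise, let $\mathcal O$ be $(0,T)$ without those times at which $\varphi(t)$ is a constant and $P(\varphi(t))=0$. Then, for every $p<\infty$,*

$$\|\varphi_n-\varphi\|_{H^s(\Omega)}^2+\varepsilon_n^{-2s}\int_\Omega F(\varphi_n)\to0\quad\text{in }L^p(\mathcal O).\tag{2.4}$$

*(iv) Inequality (2.2) holds with $\beta=0$ and $\mathcal E=\operatorname{Per}(\varphi)+\frac12\|S\|^2$, for a.e. $t_1\in\mathcal O$ and a.e. $t_2>t_1$. It also holds for $t_1=0$ if $\mathcal E_n(0)\to\mathcal E(0)$.*

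*(v) For a.e. $t$, the essential boundary of $E(t)$ in $\Omega$ is countably $(d-1)$-rectifiable.*

The essential boundary is the set of points at which $E(t)$ has neither density $0$ nor density $1$. The set $\mathcal O$ contains every time at which both phases are present. It equals $(0,T)$ if $P(\pm1)>0$. By conservation of mass, it also equals $(0,T)$ if $P\equiv0$ and $\varphi_0$ is not constant.

The data $(0,2\chi_{E_0}-1,S_0)$ have the same energy for all values of the parameters. Remark 2.1 therefore gives an existence result.

**Corollary 2.3.** *Let $d=3$. For every $E_0\subset\Omega$ with $\chi_{E_0}\in H^s(\Omega)$, every $S_0\in H$ and every $T>0$, the limit problem has a solution with the properties (ii), (iv) and (v), including the energy inequality from $t_1=0$.*

The proof of Theorem 2.2 rests on two stationary results.

**Theorem 2.4.** *Let $0<s<1/2$, assume (A3), and let $\varepsilon_n\to0$. Suppose that $\varphi_n\in H^1(\Omega)$ and $\xi_n,\mu_n,h_n\in H$ satisfy*

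$$B^s\varphi_n+\varepsilon_n^{-2s}\xi_n=\mu_n+h_n,\qquad\xi_n\in f(\varphi_n)\quad\text{a.e. in }\Omega,\tag{2.5}$$

$$\sup_n\big(E_{\varepsilon_n}(\varphi_n)+\|\mu_n\|_{H^{1-s}(\Omega)}\big)<\infty,\qquad\|h_n\|\,(1+\|\nabla\varphi_n\|)\to0.$$

*Then, along a subsequence, $\mu_n\rightharpoonup\mu$ in $H^{1-s}(\Omega)$,*

$$\varphi_n\to\varphi\ \text{ strongly in }H^s(\Omega),\qquad\varepsilon_n^{-2s}\int_\Omega F(\varphi_n)\to0,$$

*and the limit satisfies $|\varphi|=1$ a.e. and (2.3).*

If $h_n=0$, the condition $\varphi_n\in H^1(\Omega)$ is automatic; see (6.2).

**Theorem 2.5.** *Let $0<s<1/2$. If $\varphi=2\chi_E-1\in H^s(\Omega)$ satisfies (2.3) with some $\mu\in H^{1-s}(\Omega)$, then the essential boundary of $E$ in $\Omega$ is countably $(d-1)$-rectifiable.*

**Remark 2.6.** We do not prove uniqueness for the limit problem, and we do not claim that the condition on $\beta_n$ is optimal. The range $s\ge1/2$ is not treated. There the energy has to be rescaled, its $\Gamma$-limit is the ordinary perimeter [26], and the key inequality (4.1) gives no information.

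## 3 Extensions and inner variations

Let $(\lambda_j,e_j)$ be the eigenpairs of $B$, and put $a:=1-2s\in(0,1)$. Points of the cylinder $\mathcal C:=\Omega\times(0,\infty)$ are written $z=(x,y)$, and $x$ is identified with $(x,0)$. We denote by $D_r(x)$ the open ball in $\mathbb R^d$, and we set $D_r^+(x):=\{z:\ |z-x|<r,\ y\ge0\}$.

We use the extension of [7], in the Neumann version of [27]. Let $\psi$ be the decaying solution of $(t^a\psi')'=t^a\psi$ with $\psi(0)=1$. It satisfies $|\psi|\le1$ and $|\psi'|\le ct^{-a}$, and both functions decay exponentially. Put $d\omega:=k_sy^a\,dx\,dy$, where $k_s\int_0^\infty t^a(\psi^2+\psi'^2)\,dt=1$. The extension of $\varphi\in H^s(\Omega)$ is

$$U(x,y):=\sum_j(\varphi,e_j)\,\psi(\lambda_j^{1/2}y)\,e_j(x).$$

Let $\mathcal W$ be the space of functions $W$ with $\nabla W\in L^2(\mathcal C,\omega)$ and $W\in L^2(\Omega\times(0,1),\omega)$. Its elements have traces in $H^s(\Omega)$, and

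$$\int_{\mathcal C}\nabla U\cdot\nabla W\,d\omega=\big(B^{s/2}\varphi,B^{s/2}W(\cdot,0)\big)\quad\text{for all }W\in\mathcal W.\tag{3.1}$$

Hence $U$ minimizes $\frac12\int|\nabla W|^2d\omega$ among the functions with trace $\varphi$, and the minimum is $\operatorname{Per}(\varphi)$.

For $G\subset\Omega$ and $r>0$, the Cauchy–Schwarz inequality in $y$ gives

$$\|U(\cdot,r)-\varphi\|^2_{L^2(G)}\le c\,r^{2s}\int_{G\times(0,r)}|\nabla U|^2d\omega.\tag{3.2}$$

Applying the bounds for $\psi$ to each term of the series, we find

$$\int_{\{y<r\}}|\nabla U|^2d\omega\le c\,r^{2s}\|B^s\varphi\|^2,\qquad\int_{\{y>r\}}|\nabla U|^2d\omega\le c\,r^{-2s}\|\varphi\|^2.\tag{3.3}$$

If $D_{2r}(x)\subset\Omega$, we combine (3.2) with the interior gradient estimate for $\operatorname{div}(y^a\nabla U)=0$ on $D_r(x)\times\{r\}$ to obtain

$$\|\varphi-U(x,r)\|^2_{L^2(D_r(x))}\le c\,r^{2s}\int_{D_{2r}^+(x)}|\nabla U|^2d\omega.\tag{3.4}$$

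A smooth field $Z=(X,Y):\overline{\mathcal C}\to\mathbb R^d\times\mathbb R$ is called *admissible* if it is bounded together with its derivatives, each $X(\cdot,y)$ is tangential, and $Y(\cdot,0)=0$. We write $X_0:=X(\cdot,0)$.

**Lemma 3.1.** *For $\varphi\in H^s(\Omega)$ and admissible $Z$,*

$$\delta\!\operatorname{Per}(\varphi)[X_0]=\int_{\mathcal C}\Big(\tfrac12|\nabla U|^2\big(\operatorname{div}Z+aY/y\big)-\nabla U\cdot(\nabla Z)\nabla U\Big)d\omega.\tag{3.5}$$

*In particular, for every $\eta\in C_c^\infty(\overline{\mathcal C})$,*

$$\Big|\int_{\mathcal C}\eta\,\big(|\nabla_xU|^2-s|\nabla U|^2\big)d\omega\Big|\le2\int_{\mathcal C}y\,|\nabla\eta|\,|\nabla U|^2d\omega.\tag{3.6}$$

*Proof.* Let $\Psi_t$ be the flow of $Z$, and put $q_t(W):=\frac12\int|\nabla(W\circ\Psi_t^{-1})|^2d\omega$. A change of variables gives $q_t=q_0+tq'+O(t^2)q_0$, where $q'$ is the quadratic form on the right of (3.5).

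Now $\operatorname{Per}(\varphi\circ\Phi_t^{-1})$ is the minimum of $q_t(U+W)$ over all $W\in\mathcal W$ with zero trace. For such $W$,

$$q_0(U+W)=q_0(U)+q_0(W),\qquad|q'(U+W)-q'(U)|\le c\big(q_0(W)+q_0(W)^{1/2}\big).$$

The minimum is thus $q_0(U)+tq'(U)+O(t^2)$, which proves (3.5).

For $Z=(0,y\eta)$ the left-hand side of (3.5) vanishes. Since $(1+a)/2=1-s$, the integrand equals

$$\eta\big(|\nabla_xU|^2-s|\nabla U|^2\big)+y\big(\tfrac12|\nabla U|^2\partial_y\eta-\partial_yU\,\nabla U\cdot\nabla\eta\big).$$

This gives (3.6). ∎

We extend $\mu\in H^{1-s}(\Omega)$ by $\hat\mu(\cdot,y):=\exp(-y(I+B)^{1/2})\mu$. Since $a+s<1$, expansion in eigenfunctions shows that

$$\int_{\mathcal C}y^{-a}|\nabla\hat\mu|^2dz\le c\|\mu\|^2_{H^{1-s}(\Omega)},\qquad\int_{\mathcal C}(y^{-a}+y^{-a-s})\,\hat\mu^2\,dz\le c\|\mu\|^2.\tag{3.7}$$

The next formula writes $\mathcal B$ as an integral of Jacobians, a device known from commutator estimates [19].

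**Lemma 3.2.** *The form $\mathcal B$ extends continuously to $H^{1-s}(\Omega)\times H^s(\Omega)$. For admissible $Z$,*

$$\mathcal B(\mu,\varphi;X_0)=\int_{\mathcal C}\Big(\partial_y(\hat\mu X)\cdot\nabla_xU-\operatorname{div}_x(\hat\mu X)\,\partial_yU\Big)dz.\tag{3.8}$$

*If $\varphi\in H^1(\Omega)$, then $\mathcal B(\mu,\varphi;X_0)=-(\mu,X_0\cdot\nabla\varphi)$.*

*Proof.* Let $\mu$ and $\varphi$ be finite sums of eigenfunctions. After an integration by parts in $x$, the right-hand side of (3.8) becomes $\int_{\mathcal C}\partial_y(\hat\mu X\cdot\nabla_xU)\,dz=-(\mu,X_0\cdot\nabla\varphi)$. By (3.7), it is bounded by $c\|\mu\|_{H^{1-s}}\|\varphi\|_{H^s}$. The claims follow by density. ∎

**Lemma 3.3.** *Let $\varphi\in H^1(\Omega)$ have finite energy and solve (2.5), written without the index $n$. Then, for all tangential $X$,*

$$\delta\!\operatorname{Per}(\varphi)[X]+\varepsilon^{-2s}\int_\Omega F(\varphi)\operatorname{div}X=\mathcal B(\mu,\varphi;X)-(h,X\cdot\nabla\varphi).\tag{3.9}$$

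*Moreover,*

$$\|B^s\varphi\|^2\le\|\mu+h\|^2+4L\,\varepsilon^{-2s}\operatorname{Per}(\varphi).\tag{3.10}$$

*Proof.* By the convexity of $F_1$, every $v\in H^s(\Omega)$ satisfies

$$E_\varepsilon(v)\ge E_\varepsilon(\varphi)+(\mu+h,v-\varphi)-\tfrac L2\varepsilon^{-2s}\|v-\varphi\|^2.$$

Take $v=\varphi\circ\Phi_t^{-1}$. Then $(v-\varphi)/t\to-X\cdot\nabla\varphi$ in $H$, and letting $t\to0$ from both sides gives (3.9).

The Neumann heat kernel $p_t$ is symmetric, nonnegative and of unit mass. Hence $w:=\xi+L\varphi\in\partial F_1(\varphi)$ satisfies

$$\big((I-e^{-tB})\varphi,w\big)=\tfrac12\iint p_t(x,x')\big(\varphi(x)-\varphi(x')\big)\big(w(x)-w(x')\big)\,dx\,dx'\ge0.\tag{3.11}$$

Integration against $t^{-1-s}dt$ yields $(B^s\varphi,w)\ge0$. Testing (2.5) by $B^s\varphi$ now gives (3.10). ∎

We finally derive a monotonicity formula with error term (cf. [5, 23]). It applies to the solutions in Lemma 3.3. It also applies to solutions of (2.3), for which all terms containing $F$ or $h$ are omitted. Define the energy measure on $\overline{\mathcal C}$ and its density ratio by

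$$m:=\tfrac12|\nabla U|^2\omega+\varepsilon^{-2s}F(\varphi)\,dx\otimes\delta_{\{y=0\}},\qquad\Theta(x,r):=r^{2s-d}\,m(D_r^+(x)).$$

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$. Then $\tilde\Theta(x,r):=r^{2s-d}\int\zeta(|z-x|/r)\,dm$ satisfies

$$2^{-d}\,\Theta(x,r/2)\le\tilde\Theta(x,r)\le\Theta(x,r).\tag{3.12}$$

**Lemma 3.4.** *If $D_r(x)\subset\Omega$, then*

$$\partial_r\tilde\Theta(x,r)\ge r^{2s-d-1}\big(\mathcal Q(r)-c\,\mathcal F(r)\big),\tag{3.13}$$

*where*

$$\mathcal Q(r):=\int_{\mathcal C}\Big|\zeta'\Big(\frac{|z-x|}r\Big)\Big|\,\frac{((z-x)\cdot\nabla U)^2}{r\,|z-x|}\,d\omega,$$

$$\mathcal F(r):=\int_{D_r^+(x)}\big(r|\nabla\hat\mu|+|\hat\mu|\big)|\nabla U|\,dz+r\int_{D_r(x)}|h|\,|\nabla\varphi|.$$

*Proof.* Take $Z=\zeta(|z-x|/r)(z-x)$ and apply (3.9) to $X_0$. By (3.5), the left-hand side equals

$$-r^{d-2s+1}\partial_r\tilde\Theta+\mathcal Q(r)+2s\,\varepsilon^{-2s}\int_\Omega\zeta\,F(\varphi).$$

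By (3.8), the right-hand side is at most $c\,\mathcal F(r)$. ∎

## 4 No loss of energy in the stationary problem

In this section, we prove Theorem 2.4. Objects associated with $\varphi_n$ carry the index $n$.

**The defect measure.** By (A3), we may assume that $\varphi_n\rightharpoonup\varphi$ in $H^s(\Omega)$ and $\mu_n\rightharpoonup\mu$ in $H^{1-s}(\Omega)$, both strongly in $H$. Fatou's lemma gives $|\varphi|=1$ a.e.

The extension $W_n:=U_n-U$ of $\varphi_n-\varphi$ satisfies $\sup_y\|W_n(\cdot,y)\|\to0$ and $\nabla W_n\rightharpoonup0$ in $L^2(\mathcal C,\omega)$. By (3.3), the latter convergence is strong on $\{y>r\}$ for every $r>0$. Along a subsequence, therefore,

$$|\nabla W_n|^2\omega\rightharpoonup e,\qquad\nabla_xW_n\otimes\nabla_xW_n\,\omega\rightharpoonup M,\qquad\varepsilon_n^{-2s}F(\varphi_n)\,dx\rightharpoonup\pi$$

against bounded continuous functions. The three limits are measures on $\overline\Omega=\overline\Omega\times\{0\}$, and $M$ is positive semidefinite. With $\Lambda:=\frac12e+\pi$ we have

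$$m_n\rightharpoonup m_\infty:=\tfrac12|\nabla U|^2\omega+\Lambda.$$

It suffices to prove that $\Lambda=0$. This gives the asserted convergences, and (2.3) then follows from (3.9) and (3.5).

**The defect stress is elliptic.** Apply (3.6) to $W_n$. The right-hand side tends to zero because $e$ is carried by $\{y=0\}$. Hence $\operatorname{tr}M=s\,e\le2s\Lambda$, and the matrix measure $\Pi:=\Lambda I-M$ satisfies

$$(1-2s)\,\Lambda I\le\Pi\le\Lambda I.\tag{4.1}$$

**The defect is absolutely continuous.** Let $X=X(x)$ be tangential. By (3.5) with $Z=(X,0)$, the left-hand side of (3.9) tends to $\delta\!\operatorname{Per}(\varphi)[X]+\int\nabla X:d\Pi$. By (3.8),

$$\mathcal B(\mu_n,\varphi_n;X)=\int_\Omega X\cdot J_n\,dx-\int_{\mathcal C}\hat\mu_n\,\partial_yU_n\operatorname{div}X\,dz,$$

where $J_n:=\int_0^\infty(\partial_y\hat\mu_n\nabla_xU_n-\partial_yU_n\nabla_x\hat\mu_n)\,dy$.

By (3.7), $J_n$ is bounded in $L^1(\Omega)$, so a subsequence converges to a finite measure $J$ on $\overline\Omega$. Also by (3.7), $y^{-a/2}\hat\mu_n\to y^{-a/2}\hat\mu$ strongly in $L^2(\mathcal C)$, so we can pass to the limit in the last integral. Collecting the terms that have integrable densities, we find $G\in L^1(\Omega;\mathbb R^{d\times d})$ such that

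$$\int_{\overline\Omega}\nabla X:(d\Pi+G\,dx)=\int_{\overline\Omega}X\cdot dJ\quad\text{for all tangential }X.\tag{4.2}$$

We now invoke the following result of [13, Thm. 1.1 and Cor. 1.13]; see [12] for a related argument on varifolds.

> If an $\mathbb R^{d\times d}$-valued measure on an open subset of $\mathbb R^d$ has a measure as its divergence, then its polar has rank at most $d-1$ almost everywhere with respect to its singular part.

In $\Omega$, the measures $\Pi+G\,dx$ and $\Pi$ have the same singular part. Its polar is invertible by (4.1), so this part vanishes.

To treat the boundary, put $\varrho:=\operatorname{dist}(\cdot,\partial\Omega)$ and choose $\chi\in C_c^\infty([0,1))$ with $\chi(0)=0$ and $\chi'(0)=1$. Insert $X=\ell\,\chi(\varrho/\ell)\nabla\varrho$ in (4.2) and let $\ell\searrow0$. Then $X\to0$ uniformly. The gradients stay bounded and converge pointwise to $\mathbf n\otimes\mathbf n$ on $\partial\Omega$ and to $0$ in $\Omega$. Thus $\int_{\partial\Omega}\mathbf n\otimes\mathbf n:d\Pi=0$, and (4.1) gives $\Lambda(\partial\Omega)=0$. We have shown that

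$$\Lambda\ll dx\quad\text{on }\overline\Omega.\tag{4.3}$$

It remains to exclude that a fine dust of droplets spreads energy over a set of positive volume.

**A dichotomy.** The following argument is modeled on the covering lemma of Michael and Simon [22]. The measures

$$\nu_n:=\big(y^{-a}|\nabla\hat\mu_n|^2+y^{-a-s}\hat\mu_n^2\big)dz+|h_n||\nabla\varphi_n|\,dx\otimes\delta_{\{y=0\}}$$

have bounded mass by (3.7). For $r\le1$, Young's inequality gives $\mathcal F_n(r)\le c\,r^{s/2}(m_n+\nu_n)(D_r^+(x))$.

We claim that there is $R_*\in(0,1]$, depending only on $d$ and $s$, with the following property. If $0<2\ell\le R\le R_*$ and $D_R(x)\subset\Omega$, then either

$$\Theta_n(x,\ell)\le2\cdot10^d\,\Theta_n(x,5R),\tag{4.4}$$

or

$$m_n(D_{5r}^+(x))\le r^{s/4}\,\nu_n(D_r^+(x))\quad\text{for some }r\in[\ell,R].\tag{4.5}$$

Suppose that (4.5) fails, and put $\Theta^*:=\sup_{\ell\le r\le5R}\Theta_n(x,r)<\infty$. Then (3.13) gives $\partial_r\tilde\Theta_n\ge-c\,r^{s/4-1}\Theta^*$ on $[\ell,R]$. For $r\in[\ell,R/2]$, we integrate over $(2r,R)$ and use (3.12) to obtain

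$$\Theta_n(x,r)\le10^d\,\Theta_n(x,5R)+cR^{s/4}\Theta^*.$$

For $r\in[R/2,5R]$ this inequality is trivial. Taking the supremum proves (4.4), provided that $cR_*^{s/4}\le1/2$.

**A lower density bound.** Let $\kappa\in(0,1)$. We claim that there is $\theta_\kappa>0$, independent of $n$, such that

$$y\ge\kappa\varepsilon_n,\quad D_{2y}(x)\subset\Omega,\quad|U_n(x,y)|\le1-\delta/2\quad\Longrightarrow\quad\Theta_n(x,2y)\ge\theta_\kappa.\tag{4.6}$$

Indeed, suppose that $\Theta_n(x,2y)$ is below a sufficiently small constant. Then (3.4) shows that $|\varphi_n|\le1-\delta/4$ on at least half of $D_y(x)$. Since $F$ has a positive lower bound on this range, the potential term gives $\Theta_n(x,2y)\ge c\,(y/\varepsilon_n)^{2s}\ge c\,\kappa^{2s}$.

**The energy away from the wells.** For $j\in\mathbb N$, consider the compact set

$$K:=\big\{x\in\Omega:\ \varrho(x)\ge1/j,\ \ m_\infty(D_r^+(x))\le j\,r^d\ \text{ for all }r>0\big\}.$$

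By the maximal theorem, applied to the projection of $m_\infty$ onto $\overline\Omega$, these sets cover almost all of $\Omega$. In view of (4.3), we only have to prove that $\Lambda(K)=0$.

Fix $\kappa$, and let $K_R$ be the open $R$-neighborhood of $K$. Cover $K$ by finitely many balls $D_R(x_i)$ with $x_i\in K$. For $x\in K_R$, the set $D_{5R}^+(x)$ lies in some $D_{7R}^+(x_i)$, and $\limsup_nm_n(D_{7R}^+(x_i))\le j(8R)^d$. Hence, for every sufficiently small $R$ and all large $n$,

$$2\cdot10^d\,\Theta_n(x,5R)\le c\,jR^{2s}<\theta_\kappa\quad\text{for all }x\in K_R.\tag{4.7}$$

Set $O:=K_R\times[0,R/4)$ and

$$\mathcal M_n:=\{(x,y)\in O:\ |U_n(x,y)|\le1-\delta\},$$

$$\mathcal G_n:=\{(x,y)\in O:\ |U_n(x,\max\{y,\kappa\varepsilon_n\})|\le1-\delta/2\}.$$

Let $(x,y)\in\mathcal G_n$ and $\ell:=2\max\{y,\kappa\varepsilon_n\}$. By (4.6) and (4.7), the alternative (4.4) fails. So (4.5) holds for some $r\ge\ell$, and $(x,y)\in D_r^+(x)$. Vitali's lemma selects disjoint half-balls of this kind whose fivefold enlargements cover $\mathcal G_n$. Therefore

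$$m_n(\mathcal G_n)\le R^{s/4}\nu_n(\overline{\mathcal C})\le cR^{s/4}.$$

The set $\mathcal M_n\setminus\mathcal G_n$ consists of two parts.

- The first lies in $\{0<y<\kappa\varepsilon_n\}$. By (3.3) and (3.10), its energy is at most $c(\kappa\varepsilon_n)^{2s}\|B^s\varphi_n\|^2\le c\kappa^{2s}$.
- The second consists of points $(x,0)$ with $|\varphi_n(x)|\le1-\delta$ and $|U_n(x,\kappa\varepsilon_n)-\varphi_n(x)|\ge\delta/2$. By (3.2), its Lebesgue measure is at most $c(\kappa\varepsilon_n)^{2s}$. Since $F$ is bounded on $[-1+\delta,1-\delta]$, its energy is also at most $c\kappa^{2s}$.

Altogether, with $c$ independent of $R$ and $\kappa$,

$$\limsup_{n\to\infty}m_n(\mathcal M_n)\le c\,(R^{s/4}+\kappa^{2s}).\tag{4.8}$$

**The energy near the wells.** As in the local theory [8, 16], this part is controlled by testing the equation. Let $g(u):=u-\operatorname{sign}u$ for $|u|\ge1-\delta$, and interpolate linearly in between. Choose a smooth $\eta$ with compact support in $O$ such that $0\le\eta\le1$ and $\eta=1$ on $K\times\{0\}$. By (3.1) and (2.5),

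$$\int\eta\,g'(U_n)|\nabla U_n|^2d\omega+\varepsilon_n^{-2s}\!\int_\Omega\eta\,\xi_n\,g(\varphi_n)=\int_\Omega\eta\,(\mu_n+h_n)\,g(\varphi_n)-\int g(U_n)\nabla U_n\cdot\nabla\eta\,d\omega.$$

In $O\setminus\mathcal M_n$, we have $g'(U_n)=1$ and, by (2.1), $\xi_ng(\varphi_n)\ge c_0F(\varphi_n)$. In $\mathcal M_n$, we have $|g'|\le c$ and $|\xi_ng(\varphi_n)|\le cF(\varphi_n)$. The left-hand side is thus at least

$$\min\{2,c_0\}\int\eta\,dm_n-c\,m_n(\mathcal M_n).$$

Since $g(\varphi_n)\to g(\varphi)=0$ in $H$, the right-hand side tends to $-\int g(U)\nabla U\cdot\nabla\eta\,d\omega$. The function $\eta\,g(U)$ has zero trace, so this limit equals $\int\eta\,g'(U)|\nabla U|^2d\omega$ by (3.1). With (4.8), we arrive at

$$\Lambda(K)\le c\Big(R^{s/4}+\kappa^{2s}+\int_{\{y<R\}}|\nabla U|^2d\omega\Big).$$

Letting first $R\searrow0$ and then $\kappa\searrow0$ gives $\Lambda(K)=0$. Theorem 2.4 is proved. ∎

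## 5 Rectifiability of the interface

We now prove Theorem 2.5. The idea of bounding the distance from a hyperplane by the remainder in a monotonicity formula is due to Naber and Valtorta [24]. It was applied to stationary nonlocal minimal surfaces in [28], and a dimension bound under subcritical forcing is given in [23]. We use two known criteria.

**(R1)** [4, Thm. 1.1]. Let $\gamma$ be a finite measure on $\mathbb R^d$ whose upper $(d-1)$-density is positive and finite $\gamma$-a.e. Let $b(x,r)$ be the infimum of $\int_{D_r(x)}\operatorname{dist}(\cdot,\Sigma)^2d\gamma$ over all affine hyperplanes $\Sigma$. If $\int_0^1b(x,r)\,r^{-d-2}dr<\infty$ for $\gamma$-a.e. $x$, then $\gamma$ is $(d-1)$-rectifiable.

**(R2)** [11]. A Borel set in $\mathbb R^d$ is countably $(d-1)$-rectifiable if all its closed subsets of finite $\mathcal H^{d-1}$ measure are rectifiable.

**Points where the forcing is harmless.** By (3.7) and the standard density estimate for finite measures, $\mathcal H^{d-1}$-a.e. $x\in\Omega$ satisfies

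$$\int_{D_r^+(x)}y^{-a}|\nabla\hat\mu|^2dz\le c_x\,r^{d-1}\quad\text{for small }r.$$

Fix such a point. The measure $y^{-a}dz$ gives $D_r^+(x)$ the mass $cr^{d+2s}$. By the weighted Poincaré inequality [14], the weighted mean square oscillation of $\hat\mu$ on $D_r^+(x)$ is at most $c_xr^{1-2s}$. Summation over dyadic radii shows that the weighted means stay bounded. Thus $\int_{D_r^+(x)}y^{-a}\hat\mu^2dz\le c_xr^{d+2s}$, and $\mathcal F(r)\le c_xr^d\,\Theta(x,r)^{1/2}$.

For $r$ in some interval $(0,R]$, inequality (3.13) now reads

$$\partial_r\tilde\Theta\ge r^{2s-d-1}\mathcal Q(r)-c_x\,r^{2s-1}\,\Theta^{1/2}.$$

Together with (3.12), this gives $\sup_{[\ell,R]}\Theta\le c_x(1+\sup_{[\ell,R]}\Theta^{1/2})$ uniformly in $\ell>0$. So $\Theta(x,\cdot)$ is bounded. It follows that $\tilde\Theta(x,0+)$ exists and that $r^{2s-d-1}\mathcal Q(r)$ is integrable near $0$. By Fubini's theorem, the latter implies

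$$\int_0^RN(x,r)\,\frac{dr}r<\infty,\qquad\text{where }N(x,r):=r^{2s-d-2}\int_{D_r^+(x)}\big((z-x)\cdot\nabla U\big)^2d\omega.$$

Suppose that $\tilde\Theta(x,0+)=0$. Then (3.4) and $|\varphi|=1$ show that $|U(x,r)|\to1$ as $r\searrow0$. By continuity, $U(x,r)$ tends to $1$ or to $-1$, and by (3.4) again $E$ has density $1$ or $0$ at $x$.

Up to an $\mathcal H^{d-1}$-null set, the essential boundary is therefore covered by the Borel sets

$$\Gamma_j:=\Big\{x:\ \varrho(x)\ge\tfrac3j,\quad\Theta(x,r)\ge\tfrac1j\ \text{ for }r\le\tfrac1j,\quad\int_0^{3/j}N(x,r)\,\frac{dr}r\le j\Big\}.$$

**The sets $\Gamma_j$ are rectifiable.** By (R2), it suffices to consider the restriction $\gamma$ of $\mathcal H^{d-1}$ to a subset $\Gamma'\subset\Gamma_j$ of finite measure. Its upper density is positive and finite a.e. After a countable decomposition, we may assume that $\gamma(D_r(x))\le cr^{d-1}$ for all $x\in\Gamma'$ and $r>0$.

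Let $x\in\Gamma'$ and $r\le1/j$. Use (3.6) with the square of a cutoff function and absorb by Young's inequality. This yields

$$\frac{r^{d-2s}}j\le m(D_r^+(x))\le c\int_{D_{2r}^+(x)}\Big(|\nabla_xU|^2+\frac{y^2}{r^2}|\partial_yU|^2\Big)d\omega.\tag{5.1}$$

Assume that $\gamma(D_r(x))>0$, and let $\bar x$ be the barycenter of $\gamma$ on $D_r(x)$. For $z\in D_{2r}^+(x)$ with $y>0$,

$$\int_{D_r(x)}\big((z-x')\cdot\nabla U(z)\big)^2d\gamma(x')=\gamma(D_r(x))\big((z-\bar x)\cdot\nabla U\big)^2+\int_{D_r(x)}\big((x'-\bar x)\cdot\nabla_xU\big)^2d\gamma(x').$$

The last integral is at least $b(x,r)|\nabla_xU|^2$. Moreover, $\gamma(D_r(x))\ge r^{-2}b(x,r)$ and $y|\partial_yU|\le|(z-\bar x)\cdot\nabla U|+3r|\nabla_xU|$. Hence the right-hand side is bounded below by a constant times $b(x,r)$ times the integrand in (5.1). Integration in $z$ gives

$$b(x,r)\le c\,j\,r^2\int_{D_r(x)}N(x',3r)\,d\gamma(x').$$

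By Fubini's theorem and the growth bound for $\gamma$,

$$\int\!\!\int_0^{1/j}b(x,r)\,r^{-d-2}\,dr\,d\gamma(x)\le c\,j\int\!\!\int_0^{1/j}N(x',3r)\,\frac{dr}r\,d\gamma(x')<\infty.$$

Thus (R1) applies, and Theorem 2.5 is proved. ∎

## 6 The limit $\varepsilon\searrow0$, $\alpha\searrow0$, $\beta\searrow0$

In this section, we prove Theorem 2.2. Subsequences are not relabeled. We set $h_n:=-\beta_n\partial_t\varphi_n$ and $R_n:=P(\varphi_n)(S_n-\mu_n)$.

**First a priori estimate.** By (2.2) and (A3), $\varphi_n$ is bounded in $L^\infty(0,T;H^s(\Omega))$, and $S_n$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V_C)$. The functions $A^\rho\mu_n$, $P(\varphi_n)^{1/2}(S_n-\mu_n)$ and $R_n$ are bounded in $L^2(Q)$. Furthermore,

$$\|\alpha_n\mu_n\|_{L^\infty(0,T;H)}\le c\,\alpha_n^{1/2},\qquad\|h_n\|_{L^2(Q)}\le c\,\beta_n^{1/2}.\tag{6.1}$$

By (1.1), $\alpha_n\mu_n+\varphi_n$ is bounded in $H^1(0,T;V_A^*)\cap L^\infty(0,T;H)$. A subsequence therefore converges in $C^0([0,T];V_A^*)$ to some $\varphi$ with $\varphi(0)=\varphi_0$. Ehrling's lemma for $H^s(\Omega)\subset H\subset V_A^*$ and (6.1) give $\varphi_n\to\varphi$ in $L^\infty(0,T;H)$ and $\varphi\in C^0([0,T];H)$. The energy bound forces $|\varphi|=1$. In particular, $\mathcal O$ is open.

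By (1.3) and the Aubin–Lions lemma, $S_n\to S$ strongly in $L^2(Q)$ and weakly in $H^1(0,T;V_C^*)\cap L^2(0,T;V_C)$.

**Second a priori estimate.** For $\ell>0$, put $B_\ell:=(I-e^{-\ell B})/\ell$, so that $0\le B_\ell\le B$. Define

$$G_0:=(B_\ell\varphi_n,\varphi_n),\qquad G_1:=(B^s\varphi_n,B_\ell\varphi_n).$$

Hölder's inequality for the eigenfunction expansions, together with (A1) and (A2), gives

$$G_0\le G_1^{1-s}\|B^{s/2}\varphi_n\|^{2s}\le c\,G_1^{1-s},$$

$$(\mu_n,B_\ell\varphi_n)\le\|B^{(1-s)/2}\mu_n\|\,G_1^{1/2}\le c\,\|A^\rho\mu_n\|\,G_1^{1/2}.$$

Testing (1.2) by $B_\ell\varphi_n$ and using (3.11), we get $\frac{\beta_n}2G_0'+G_1\le L\varepsilon_n^{-2s}G_0+(\mu_n,B_\ell\varphi_n)$. Young's inequality then yields

$$\beta_nG_0'+G_1\le c\big(\varepsilon_n^{-2}+\|B^{(1-s)/2}\mu_n\|^2\big).\tag{6.2}$$

Multiply by $t^{1/s}$ and integrate by parts in time. The resulting term containing $G_0$ can be absorbed, because $t^{1/s-1}G_0\le c(t^{1/s}G_1)^{1-s}$. Letting $\ell\searrow0$, we obtain

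$$\int_0^Tt^{1/s}\,\|\nabla\varphi_n\|^{2/(1-s)}\,dt\le c\,\varepsilon_n^{-2}.$$

Thus $\varphi_n(t)\in H^1(\Omega)$ for a.e. $t$, and (3.9) holds at these times. By (6.1) and the assumption $\beta_n^{1/2}\varepsilon_n^{s-1}\to0$,

$$\|h_n\|\,(1+\|\nabla\varphi_n\|)\to0\quad\text{in }L^q_{\rm loc}(0,T),\qquad q:=\frac2{2-s}>1.\tag{6.3}$$

We may assume that this convergence also holds a.e.

**The mean value of $\mu_n$.** If $\ker A=\{0\}$, then $\mu_n$ is bounded in $L^2(0,T;V_A)$. Otherwise, write $\mu_n=\mu_n^0+\bar\mu_n$, where $\bar\mu_n$ is the spatial mean. Then $\mu_n^0$ is bounded in $L^2(0,T;V_A)$. Let $t_0\in\mathcal O$. We distinguish two cases.

If $\varphi(t_0)$ is not constant, we follow [8] and choose $X\in C_c^\infty(\Omega;\mathbb R^d)$ with $\int_\Omega\varphi(t_0)\operatorname{div}X=2$. For large $n$ and a.e. $t$ near $t_0$, we have $\int_\Omega\varphi_n(t)\operatorname{div}X\ge1$. Then (3.9) gives

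$$|\bar\mu_n|\le c\big(1+\|\mu_n^0\|_{V_A}+\|h_n\|\,\|\nabla\varphi_n\|\big).$$

If $\varphi(t_0)$ is constant, then $P(\varphi(t_0))>0$. Hence $\int_\Omega P(\varphi_n(t))$ has a positive lower bound near $t_0$ for large $n$, and

$$|\bar\mu_n|\le c\big(\|P(\varphi_n)^{1/2}(S_n-\mu_n)\|+\|S_n\|+\|\mu_n^0\|\big).$$

In all cases, we may therefore assume that

$$\mu_n\rightharpoonup\mu\quad\text{in }L^q_{\rm loc}(\mathcal O;V_A).\tag{6.4}$$

Outside $\mathcal O$, we define $\mu$ as the weak limit of $\mu_n^0$. Then $A^\rho\mu_n\rightharpoonup A^\rho\mu$ in $L^2(Q)$, which completes the proof of (i).

**The evolution equations.** On $\Omega\times\mathcal O$, (6.4) and the strong convergence of $\varphi_n$ identify the weak $L^2$ limits of $R_n$ and $P(\varphi_n)^{1/2}(S_n-\mu_n)$ as $P(\varphi)(S-\mu)$ and $P(\varphi)^{1/2}(S-\mu)$. On the rest of $Q$, we have $P(\varphi_n)^{1/2}\to0$ in $L^2$, so that $R_n\to0=P(\varphi)(S-\mu)$ in $L^1$. We can thus pass to the limit in (1.1) and (1.3) on all of $(0,T)$.

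**Convergence of the energy.** Let $\Delta_n(t)$ be the quantity in (2.4). It is uniformly bounded. Fix $j\in\mathbb N$. For a.e. $t$, Theorem 2.4 applies to every subsequence along which $\|\mu_n(t)\|_{V_A}\le j$, and the limit it produces must be $\varphi(t)$. Hence

$$\Delta_n\,\chi_{\{\|\mu_n\|_{V_A}\le j\}}\to0\quad\text{a.e. in }(0,T).$$

For a compact set $I\subset\mathcal O$, (6.4) shows that $\{t\in I:\|\mu_n(t)\|_{V_A}>j\}$ has measure at most $c_I/j$. Therefore $\limsup_n\int_I\Delta_n\le c_I/j$. Since $j$ and $I$ are arbitrary, (iii) follows.

**Conclusion.** Fix a tangential field $X$. By (2.4) and (3.5), the left-hand side of (3.9) converges in $L^1(\mathcal O)$ to $\delta\!\operatorname{Per}(\varphi)[X]$. By (2.4), (6.3), (6.4) and Lemma 3.2, the right-hand side converges to $\mathcal B(\mu,\varphi;X)$ in the sense of distributions on $\mathcal O$. Using a countable $C^1$-dense family of fields, we obtain (2.3) for a.e. $t\in\mathcal O$. For $t\notin\mathcal O$, the function $\varphi(t)$ is constant and both sides of (2.3) vanish. This proves (ii), and (v) follows from Theorem 2.5.

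Finally, (6.4) implies that $\alpha_n\|\mu_n\|^2\to0$ in measure on $\mathcal O$. Along a further subsequence, we thus have $\mathcal E_n(t)\to\mathcal E(t)$ for a.e. $t\in\mathcal O$. The left-hand side of (2.2) is lower semicontinuous under the convergences established above, so (iv) follows. The proof of Theorem 2.2 is complete. ∎
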